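# Tropical linear spaces with compact quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every metric graph without leaves is covered by a tree, that is, by a tropical line with possibly infinitely many coordinates. We determine what happens in higher dimension. If a tropical linear space of possibly infinite type has a vertex and a properly discontinuous, cocompact group of automorphisms, then it is a product of trees and thick Euclidean buildings of type $\tilde A$. The matroids need not be realizable, and the group need not act linearly. This is a tropical counterpart of Frankel's theorem on convex domains that cover compact complex manifolds. We deduce a non-archimedean counterpart for complements of compact sets of hyperplanes.

## 1. Introduction

Hampe [Ha] proved that a tropical variety is tropically convex exactly when it is supported on a tropical linear space. Tropical linear spaces therefore play two roles: they are the local models of smooth tropical varieties, and they are the convex objects of the theory. In complex geometry, convexity leads to a strong uniformization theorem. Frankel [Fr] showed that a convex domain without complex lines that covers a compact manifold is biholomorphic to a bounded symmetric domain. We ask the same question tropically: which tropical linear spaces cover compact spaces?

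One has to allow infinitely many coordinates, and then there are well-known examples. Trees and Bruhat–Tits buildings of $\mathrm{PGL}_n$ are tropical linear spaces of infinite valuated matroids [DT, JSY]. They are the tropicalizations of the domains used in the uniformization theories of Mumford and Mustafin [Mum, Mus]. Hirai [Hi1, Hi2] identified integer-valued valuated matroids with uniform semimodular lattices, and showed that the buildings of type $\tilde A$ correspond to the modular ones. Modularity is a very restrictive condition on a matroid, so one might expect many more examples. We show that there are none apart from products.

There are two difficulties. First, an isomorphism between tropical linear spaces need not preserve tropical convexity, as the Cremona maps and parallel connections studied by Shaw and Werner [SW] show. This already matters for a product of two graphs. Second, homogeneity is not enough: some tropical linear spaces have a cocompact automorphism group without being products of buildings (Example 5.4).

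We call a connected tropical manifold *linear* if each of its compact subsets has a neighborhood isomorphic to an open subset of a tropical linear space. By Hampe's theorem, one may equally say "of a tropically convex tropical variety". The isomorphisms are not required to be compatible. A *vertex* is a point whose star has no lineality. Having one excludes flat factors, just as Frankel's hypothesis excludes complex lines.

**Theorem 1.1.** *Let $L$ be a linear tropical manifold with a vertex. Suppose that some group acts on $L$ by automorphisms, properly discontinuously and cocompactly. Then $L\cong L_1\times\dots\times L_k$, where each $L_i$ is a tree or a thick Euclidean building of type $\tilde A_{d_i}$ with $d_i\ge2$. In the second case, the star of each vertex of $L_i$ is the Bergman fan of a finite projective geometry.*

By Tits' classification [Ti2], the factors of dimension at least three are Bruhat–Tits buildings of division algebras over local fields. Thus an algebraic structure appears although none was assumed.

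Section 2 collects the facts we need about tropical linear spaces. In Section 3 we compare the different systems of linear coordinates on $L$, and show that $L$ is a product unless there are only finitely many. Like Frankel, we pass to a limit at infinity to obtain extra structure. Section 4 proves Theorem 1.1 by combining this with the de Bruijn–Erdős theorem [BE] and the mass transport principle [BLPS]. In Section 5 we apply the result to Berkovich spaces over a complete, algebraically closed, nontrivially valued non-archimedean field $K$.

**Theorem 1.2.** *Let $\mathcal H$ be a compact set of hyperplanes in $\mathbb P^d_K$ whose matroid is connected of rank $d+1$, and let $\Omega\subset \mathbb P^{d,\mathrm{an}}_K$ be the complement of their union. Suppose that some group acts on $\Omega$ by $K$-analytic automorphisms, properly discontinuously and cocompactly. Then $\Omega$ is a product of Drinfeld spaces of local subfields of $K$ and of complements of compact subsets of $\mathbb P^1(K)$.*

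The *Drinfeld space* of a local field $k\subset K$ is the complement of all $k$-rational hyperplanes. The automorphisms of these spaces and of their products were determined by Berkovich [Be] and Alon [Al]. In Theorem 1.2 the automorphisms are not assumed to be linear, or even algebraic.

## 2. Preliminaries

**Convention.** We use the max convention. The dimension is $d\ge1$ and the rank is $r=d+1$. For $F\subseteq E$, let $1_F$ be the indicator vector and $v_F=-1_F$. On $\mathbb R^E/\mathbf 1$ we use the norm $\|x\|=\max x_e-\min x_e$. An *atom* of a loopfree matroid is a flat of rank one. Affine functions have integral slopes.

### 2.1. Tropical linear spaces

A *valuated matroid* of rank $r$ on a finite set $E$ is a function $w\not\equiv-\infty$ from the $r$-subsets of $E$ to $\mathbb R\cup\{-\infty\}$ with the following exchange property: for $i\in S\setminus T$ there is $j\in T\setminus S$ such that
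$$w(S)+w(T)\le w(S-i+j)+w(T-j+i).$$
The sets maximizing $w(S)-\sum_{e\in S}x_e$ are the bases of the *local matroid* $M_x$. The *tropical linear space* $B(w)\subseteq\mathbb R^E/\mathbf 1$ consists of the points $x$ for which $M_x$ is loopfree. Equivalently, $\max_{i\in T}(x_i+w(T-i))$ is attained at least twice for every $(r+1)$-set $T$. The trivial valuation of a matroid $M$ gives its Bergman fan $B(M)$.

We use the following standard facts [AK, DS, FR, Ha, Ri, Sp, SW].

* **(L1)** The star of $B(w)$ at $x$ is $B(M_x)$. The fan $B(M)$ is the union of the cones spanned by the $v_{F_i}$ for chains of flats $(F_i)$. Inside such a cone the local matroid is $\bigoplus_i M|F_i/F_{i-1}$. The lineality space of $B(M)$ is spanned by the indicator vectors of the components of $M$.
* **(L2)** The sets on which $M_x$ is constant are the open cells of a polyhedral structure on $B(w)$. The cells are defined by inequalities $x_e-x_f\le c$. There is a vertex if and only if the underlying matroid is connected.
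* **(L3)** For a basis $S$, the *apartment* $\mathcal A_S=\{x\in B(w): S\text{ is a basis of }M_x\}$ is a subcomplex. It is the graph over $\mathbb R^S/\mathbf 1$ of the functions
$$x_e=\max_{b\in S}(x_b+c_{eb}),\qquad c_{eb}=w(S-b+e)-w(S).$$
For $e\in S$ we put $c_{ee}=0$, and $c_{eb}=-\infty$ for $b\neq e$.
* **(L4)** A Bergman fan is connected in codimension one and contains no smaller balanced fan of the same dimension. A product of Bergman fans is isomorphic to a Bergman fan.
* **(L5)** Two points $x,y\in B(w)$ are joined in $B(w)$ by a tropical segment of length $\|x-y\|$. Balls in $B(w)$ are tropically convex, hence contractible.

### 2.2. Linear tropical manifolds

**Definition 2.1.** A *tropical manifold* is a second countable Hausdorff space with a sheaf of affine functions, locally isomorphic to open subsets of Bergman fans. A *chart* is an isomorphism from an open subset onto an open subset of some $B(w)$. The *open $j$-cells* are the components of the set of points whose star has lineality of dimension $j$, and *cells* are their closures. Cells of dimension $d$ are *chambers*, and cells of dimension $d-1$ are *walls*.

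For $B(w)$ these are the cells of (L2).

**Lemma 2.2.** *Let $L$ be linear with a vertex, and suppose that $\operatorname{Aut}(L)$ acts cocompactly. Then the cells form a locally finite complex of compact polytopes. A chart maps every cell contained in its domain onto a cell.*

*Proof.* Let $C$ be a chamber containing a vertex. Any finite collection of paths in $C$ lies in one chart. If the paths start at a common interior point and are interior apart from their endpoints, the chart sends them into a single chamber. It follows that the interior of $C$ has global, injective affine coordinates. By (L2), it also follows that $C$ has at most $r(r-1)$ facet functions, meaning primitive nonnegative affine functions that vanish on an open part of a wall.

The facet functions at a vertex already separate the interior points of $C$. The stabilizer of $C$ permutes the facet functions, so it acts on $C$ through a finite group. It also acts cocompactly on $C$, because the chambers form a locally finite family. Hence $C$ is compact. A chart containing $C$ maps its interior onto an open and closed subset of an open chamber. So it maps $C$ onto a chamber, and $C$ is a polytope whose faces are cells.

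Every chamber meeting $C$ contains a face of $C$, hence a vertex. The claim follows by connectedness. ∎

From now until the end of Section 4, $L$ is as in Lemma 2.2. The group $\operatorname{Aut}(L)$ is closed in the automorphism group of the $1$-skeleton, so it is locally compact with compact open cell stabilizers. For a vertex $v$, put $\Sigma_0=\{v\}$ and let $\Sigma_{m+1}$ be the union of the cells meeting $\Sigma_m$. These *combinatorial balls* exhaust $L$.

**Lemma 2.3.** *If $L=L_1\times L_2$, then $\operatorname{Aut}(L_1)\times\operatorname{Aut}(L_2)$ is open and of finite index in $\operatorname{Aut}(L)$.*

*Proof.* Color each edge by the factor it comes from. Let $vv'$ be an edge of color 1. The edges of color 2 at $v'$ are those opposite to an edge of color 2 at $v$ in a $2$-cell containing $vv'$. The same holds with the colors exchanged. Hence a coloring that comes from a product decomposition is determined by its values at one vertex. There are thus finitely many such colorings, and each has an open stabilizer of finite index. An automorphism preserving the coloring permutes the fibers of each projection, so it is a product map. ∎

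## 3. Linear structures

For a cell $C$, let $\Lambda_C$ be the lattice of affine functions on $C$ modulo constants. Let $C$ be a chamber in the domain of a chart. Its local matroid has exactly $r$ atoms, so the functions $x_e-x_{e_0}$ give an affine basis $Y_C$ of $\Lambda_C$. Up to translation, $Y_C$ does not depend on $e_0$.

By a *normal* of $C$ we mean a primitive inward facet normal. By (L2), each normal is a difference of two elements of $Y_C$, in a unique way. The normals span, so they form a connected graph on $Y_C$. In particular, there are only finitely many possibilities for $Y_C$ up to translation.

**Definition 3.1.** A *linear structure* on $L$ is a family $s=(Y_C)$, indexed by the chambers and with each $Y_C$ taken up to translation, which on every $\Sigma_m$ is induced by a chart defined near $\Sigma_m$.

Linear structures exist by König's lemma, and $\operatorname{Aut}(L)$ permutes them.

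**Remark 3.2.** A linear structure $s$ assigns lengths to paths, using the norm given by $Y_C$ on each chamber $C$. There are finitely many orbits of cells and finitely many choices for each $Y_C$. Hence the diameters of the cells are bounded above, and the lengths of paths from $\Sigma_m$ to the complement of $\Sigma_{m+1}$ are bounded below by a positive constant.

Fix a compact subset of $L$ and a number $\ell$. It follows that for large $m$, and for any chart $\varphi$ inducing $s$ on $\Sigma_m$, every path in $B(w)$ of length at most $\ell$ that starts in the image of this subset stays in $\varphi(\Sigma_m)$. Together with (L5), this shows that $L$ is simply connected.

**Remark 3.3.** Inside a wall $W$, the local matroid has one component of rank two and $r-2$ components of rank one. The distinct coordinates near such a point are therefore $x_a$, indexed by the atoms $a$ of the first component, and $z_1,\dots,z_{r-2}$. There are at least three chambers containing $W$. After adding constants to the coordinates, they are locally
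$$C_a=\{x_a\le x_b=x_{b'}\text{ for all }b,b'\ne a\}.$$
The function $x_b-x_a$ is the normal of $W$ on $C_a$, minus the normal on $C_b$, and zero on the other chambers. So these differences do not depend on the chart.

We now fix two linear structures $s,s'$. The next notion records that they share some coordinates and disagree as much as possible on the others.

**Definition 3.4.** A *splitting* on a chamber $C$ consists of translates $Y,Y'$ of $Y_C,Y'_C$ and decompositions
$$Y=J\sqcup Z,\qquad Y'=J\sqcup Z',$$
such that $J\neq\emptyset$, the sets $Z,Z'$ have the same affine span, and $Z\cap Z'$ is a single element $o$. Its *size* is $|J|$.

A splitting of size $d$ exists exactly when $s$ and $s'$ agree on $C$.

**Lemma 3.5.** *Suppose that $Y=J\sqcup Z$ and $Y'=J\sqcup Z'$, where $Z,Z'$ have the same affine span. Then every normal of $C$ is either*

1. *a difference of two elements of $Y\cap Y'$, at least one of them in $J$, or*
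2. *both a difference of two elements of $Z$ and a difference of two elements of $Z'$.*

*If $J$ and $Z$ are nonempty, then so is $Z\cap Z'$.*

*Proof.* The barycentric coordinate of an element of $J$ is the same function for $Y$ and for $Y'$. Write a normal as $y_1-y_2=y_1'-y_2'$. If one of the four elements is in $J$, it equals its counterpart, and then so does the remaining pair. Otherwise we are in case (2). The last claim holds because some normal joins $J$ to $Z$. ∎

The following lemma is the main step. It says that a splitting survives the crossing of certain walls, unless a smaller one appears.

**Lemma 3.6.** *Let $C$ carry a splitting, and let $W$ be a facet with normal $j-o$, where $j\in J$. Use the coordinates of Remark 3.3 for $s$, write $C=C_{a_0}$, and let $a\ne a_0$. Then one of the following holds.*

1. *$C_a$ carries a splitting of smaller size.*
2. *$C_a$ carries a splitting in which $j$ is replaced by $x_a$, the element $o$ is $x_{a_0}$, and the other elements of $J$ and $Z$ are the same $z_i$ as before.*

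*Proof.* We work in the lattice $\Lambda$ of germs of affine functions at an interior point of $W$, modulo constants. Translate the coordinates of $s$ and $s'$ so that they restrict to $Y$ and $Y'$ on $C$. Both $x_{a_0}$ and $x'_{a_0}$ restrict to $o$, so we may also arrange $x'_{a_0}=x_{a_0}$. Then $x'_a=x_a$ for all $a$, by Remark 3.3.

Identify $Y\setminus j$ with $\{x_{a_0},z_1,\dots,z_{r-2}\}$ and extend affinely. This also identifies $Y'\setminus j$ with a subset of $\Lambda$. The kernel of $\Lambda\to\Lambda_C$ consists of the sums $\sum_{a\neq a_0}c_ax_a$ with $\sum c_a=0$. Hence the coordinate of $s'$ that restricts to $y\in Y'\setminus j$ has the form
$$y+\sum_{a\ne a_0}c_a(y)\,x_a,\qquad \sum_{a\ne a_0}c_a(y)=0, \tag{3.1}$$
with $c_a(o)=0$. On $C_a$, all $x_b$ with $b\neq a$ restrict to $o$. Write $j_a$ for the restriction of $x_a$, and put $\rho_a=j_a-o$. The two affine bases on $C_a$ are then
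$$Y_a=\{j_a\}\cup(Y\setminus j),\qquad Y'_a=\{j_a\}\cup\{y+c_a(y)\rho_a: y\in Y'\setminus j\}.$$

*Step 1: $c_a$ vanishes on $Z'$.* The normals of the two types in Lemma 3.5 span complementary subspaces, so $C$ is a product of two polytopes. Let
$$\tau=b_1-b_2=b_1'-b_2',\qquad b_i\in Z,\quad b_i'\in Z',$$
be a normal of type (2). Its facet meets $W$ in a facet of $W$. For every $a$, this face lies in a second facet of $C_a$, whose normal $\tau_a$ agrees with $\tau$ on $W$. Indeed, both restrictions are inward normals, and both are primitive because they are differences of elements of an affine basis of $\Lambda_W$.

Restriction to $W$ identifies $j_a$ with $o$, and identifies no other pair of elements of $Y_a$ or of $Y_a'$. Writing $\tau_a$ as a difference in each basis therefore gives
$$\tau+(\epsilon_1-\epsilon_2)\rho_a=\tau_a=\tau+\big(c_a(b_1')-c_a(b_2')+\epsilon_1'-\epsilon_2'\big)\rho_a .$$
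Here all $\epsilon$'s lie in $\{0,1\}$, with $\epsilon_i=0$ unless $b_i=o$, and $\epsilon_i'=0$ unless $b_i'=o$. Thus
$$c_a(b_1')-c_a(b_2')=(\epsilon_1+\epsilon_2')-(\epsilon_2+\epsilon_1').$$
A positive value requires $o\in\{b_1,b_2'\}$, and a negative value requires $o\in\{b_2,b_1'\}$. These conditions do not depend on $a$. They exclude each other, since $\tau\neq0$ and $Z\cap Z'=\{o\}$.

So the numbers $c_a(b_1')-c_a(b_2')$ are all nonnegative or all nonpositive. By (3.1) their sum over $a$ is zero, so they vanish. The normals of type (2) connect $Z'$, and $c_a(o)=0$. This proves Step 1.

*Step 2.* If $c_a$ also vanishes on $J\setminus j$, we are in case (2) of the lemma. Otherwise, let $c\neq0$ be one of its values and put $I=\{i\in J\setminus j:c_a(i)=c\}$. The bases $Y_a$ and $Y''=Y'_a-c\rho_a$ both contain $I$, and the complements of $I$ in them have the same affine span.

By Lemma 3.5 these complements meet. Comparing barycentric coordinates with respect to $Y_a$, we see that a common element can only be $j_a-c\rho_a=o$ with $c=1$, or $o-c\rho_a=j_a$ with $c=-1$. So there is exactly one, and we have a splitting of size $|I|<|J|$. ∎

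We will also need to recognize products from approximate data.

**Lemma 3.7.** *Let $S=J\sqcup\{o\}\sqcup R$ be a basis of $w$, let $p\in\mathcal A_S$, and let $n>0$. Suppose that for each $e\in E$ the inequality $p_b+c_{eb}\le p_e-n$ holds for all $b\in R$ or for all $b\in J$. Then the open ball of radius $n/(r+1)$ around $p$ in $B(w)$ is isomorphic to an open subset of a product of tropical linear spaces of dimensions $|J|$ and $|R|$.*

*Proof.* Normalize so that $p=0$ and $w(S)=0$. Then $w\le0$. Put
$$E_1=\{e: c_{eb}\le -n\text{ for all }b\in R\},\qquad E_2=(E\setminus E_1)\cup\{o\}.$$
Define minors of $w$ by $w_1(T)=w(T\cup R)$ on $E_1$, and $w_2(T)=w(T\cup J)$ on $E_2$. Since $E_1\cap E_2=\{o\}$, restriction of coordinates is an integral isomorphism $\mathbb R^E/\mathbf 1\to\mathbb R^{E_1}/\mathbf 1\times\mathbb R^{E_2}/\mathbf 1$.

Let $x\in B(w)$ satisfy $0\le x_e<\eta:=n/(r+1)$ for all $e$. Let $T$ be a basis of the local matroid of $w_1$ at $x|_{E_1}$. Comparing it with $J\cup\{o\}$ gives $w_1(T)>-r\eta$. For $e\in E_1\setminus T$, the maximum of
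$$x_i+w(T\cup R+e-i),\qquad i\in T\cup R+e,$$
is attained twice, and the term for $i=e$ exceeds $-r\eta$.

For $i\in R$, every element $f$ of $S'=T\cup R+e-i$ satisfies $c_{fi}\le-n$. The exchange property for $S,S'$ and $i$ gives $w(S')\le-n$. So the term for $i$ is less than $\eta-n=-r\eta$.

The maximum is therefore attained twice in $T+e$. By the choice of $T$ it is attained at $e$. If it is also attained at $i\in T$, then $T+e-i$ is a basis of the local matroid, so $e$ is not a loop. Thus $x|_{E_1}\in B(w_1)$, and in the same way $x|_{E_2}\in B(w_2)$.

The ball embeds in $B(w_1)\times B(w_2)$, which also has dimension $d$. By (L4) the two spaces have the same star at each point of the ball, so the image is open. ∎

**Proposition 3.8.** *Suppose that two distinct linear structures agree on some chamber. Then $L$ is a product of two linear tropical manifolds of positive dimension.*

*Proof.* Since $L$ is connected in codimension one, there are adjacent chambers such that the structures $s,s'$ agree on one but not on the other. Lemma 3.6 then gives a splitting of size less than $d$. Choose a chamber $C$ and a splitting on it whose size is minimal among all chambers. Then $R=Z\setminus o$ is nonempty.

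*Step 1: $L$ contains large product balls.* Fix $n$. Take a chart inducing $s$, so large that Remark 3.2 applies to $C$ and $\ell=4n$. Let $x$ be a generic point of $C$, and let $S$ be a basis of $M_x$. Identify $S$ with $Y=J\sqcup\{o\}\sqcup R$.

In the coordinates of $\mathcal A_S$, follow the segment $x-t1_J$ for $0\le t\le2n$. By genericity, it crosses walls transversally at interior points. By Lemma 3.5, it can leave $C$ only through a facet with normal $j-o$, where $j\in J$. It then enters the chamber $C_a$ for which $a$ is the atom of $j$. By minimality, case (2) of Lemma 3.6 applies. So this chamber carries a splitting with the same partition of $S$. By induction, every wall crossed by the segment has normal $x_j-x_o$ for some $j\in J$.

For $e\in E$, put
$$\alpha_e=\max_{j\in J}(x_j+c_{ej}),\qquad \beta_e=\max_{b\in Z}(x_b+c_{eb}).$$
If $0<\alpha_e-\beta_e<2n$, then at time $\alpha_e-\beta_e$ the maximum in (L3) passes from some $j\in J$ to some $b\in Z$. This happens at a wall with normal $x_j-x_b$, so $b=o$.

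Let $p\in\mathcal A_S$ have coordinates $x-2n1_J-n1_R$. We check the hypothesis of Lemma 3.7 at $p$.

* If $\alpha_e\le\beta_e$, then $p_e\ge\beta_e-n$, while all terms from $J$ are at most $\beta_e-2n$.
* Otherwise, either $\alpha_e\ge\beta_e+2n$, or $\beta_e$ is attained at $o$. In both cases $p_e\ge\beta_e$, while all terms from $R$ are at most $\beta_e-n$.

So the ball of radius $n/(r+1)$ around $p$ is open in a product. This ball lies in the image of the chart.

*Step 2: passage to the limit.* Cells have bounded diameter and there are finitely many orbits of vertices. As $n$ was arbitrary, there is a vertex $v$ with the following property. For every $m$, a neighborhood of the combinatorial ball $\Sigma_m$ around $v$ embeds openly in a product of tropical linear spaces of dimensions $|J|$ and $|R|$.

Such an embedding maps $\Sigma_m$ onto the product of the two combinatorial balls of radius $m$. It therefore defines two retractions of $\Sigma_m$ onto the slices through $v$. These send vertices to vertices and are affine on cells, so there are finitely many possible pairs of retractions for each $m$. By König's lemma we can choose the pairs compatibly for all $m$.

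Let $L_1,L_2$ be the unions of the respective slices. The retractions give an isomorphism $L\cong L_1\times L_2$. Each $L_i$ is exhausted by open subsets of tropical linear spaces, so it is linear. ∎

**Corollary 3.9.** *If $L$ is not such a product, then the stabilizer of each linear structure is open and of finite index in $\operatorname{Aut}(L)$.*

*Proof.* A linear structure is then determined by its value on one chamber, for which there are finitely many choices. ∎

## 4. Tropical linear spaces and buildings

By Corollary 3.9, it remains to treat groups that preserve a linear structure.

**Proposition 4.1.** *Suppose that a closed, unimodular, cocompact subgroup $G\subseteq\operatorname{Aut}(L)$ preserves a linear structure $s$. If $d=1$, then $L$ is a tree. If $d\ge2$, then in charts inducing $s$ the local matroids at the vertices are projective geometries up to parallel elements, and $L$ is a thick building of type $\tilde A_d$.*

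This gives the main theorem in a slightly stronger form.

**Theorem 4.2.** *The conclusion of Theorem 1.1 holds whenever $L$ is linear with a vertex and $\operatorname{Aut}(L)$ is cocompact and unimodular.*

*Proof.* We use induction on $d$. If $L$ is a product of two linear tropical manifolds of positive dimension, then both factors satisfy the hypotheses by Lemma 2.3. Otherwise, apply Proposition 4.1 to the stabilizer of a linear structure. It is unimodular and cocompact by Corollary 3.9. ∎

*Proof of Theorem 1.1.* The image of the given group is a cocompact lattice in $\operatorname{Aut}(L)$. A locally compact group containing a lattice is unimodular, so Theorem 4.2 applies. ∎

To prove Proposition 4.1, we construct a flow along the walls. Its sources are the cells of codimension two at which modularity fails, and it has no sinks. Unimodularity then rules out the sources as well.

We need the de Bruijn–Erdős theorem [BE]: a finite connected simple matroid of rank three has at least as many lines as points, with equality exactly for projective planes. We also use two facts from [Ox, §6.9]. A matroid is modular if and only if every line meets every hyperplane. A connected simple modular matroid of rank at least three is a projective geometry, with at least three points on each line.

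**Lemma 4.3.** *A matroid is modular if every interval of rank three in its lattice of flats is modular.*

*Proof.* We use induction on the rank, which we may assume to be at least four. Let $H$ be a hyperplane and $\ell\not\subseteq H$ a line. Choose an atom $p$ in $H$ but not in $\ell$. Since $M/p$ is modular, the plane $p\vee\ell$ meets $H$ in a line. This plane is modular, so that line meets $\ell$. ∎

*Proof of Proposition 4.1.* The space $L$ is simply connected by Remark 3.2, which settles the case $d=1$. Let $d\ge2$.

*Step 1: the flow.* Let $W$ be a wall, contained in $k_W$ chambers. Choose one of them, say $C$, and write the normal of $W$ as $y_1-y_2$ with $y_i\in Y_C$. Let $u_W$ be the tangent vector that raises $y_1$ and $y_2$ by one relative to the other elements of $Y_C$. It is tangent to $W$. In a chart it is the indicator vector of the component of rank two, so it does not depend on $C$.

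For a facet $f$ of $W$ with primitive inward normal $\tau_{f,W}\in\Lambda_W$, put
$$m(f,W)=(k_W-2)\,\tau_{f,W}(u_W)\operatorname{vol}(f).$$
Here volumes are normalized by the lattice, and a point has volume one. The function $m$ is $G$-invariant. The divergence theorem for the constant vector field $u_W$ on the polytope $W$ gives
$$\sum_{f\subset W}m(f,W)=0. \tag{4.1}$$

Now fix a cell $f$ of codimension two. Apart from components of rank one, its local matroid has either two components of rank two or one component $N$ of rank three. In the first case every $u_W$ is tangent to $f$, so every $m(f,W)$ vanishes.

In the second case, (L1) describes the walls containing $f$ as follows.

* A point $p$ of $N$ lying on $k_p\ge3$ lines gives a wall in direction $v_p$. Here $k_W=k_p$, and $u_W=1_{N\setminus p}$ equals $v_p$ modulo the tangent space of $f$.
* A line $\ell$ of $N$ with $k_\ell\ge3$ points gives a wall in direction $v_\ell$. Here $k_W=k_\ell$ and $u_W=1_\ell=-v_\ell$.

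Points with $k_p=2$ and lines with $k_\ell=2$ may be added to the sum without changing it. Both $\sum_p k_p$ and $\sum_\ell k_\ell$ count incidences, so
$$\frac{1}{\operatorname{vol}(f)}\sum_{W\supset f}m(f,W)=\sum_p(k_p-2)-\sum_\ell(k_\ell-2)=2(\#\text{lines}-\#\text{points})\ge0. \tag{4.2}$$

*Step 2: mass transport.* Let $\mu$ be a Haar measure on $G$. By unimodularity, the measure of a stabilizer is constant along each orbit. Summing over the finitely many orbits, we get
$$\sum_{[f]}\frac1{\mu(G_f)}\sum_{W\supset f}m(f,W)=\sum_{[(f,W)]}\frac{m(f,W)}{\mu(G_f\cap G_W)}=\sum_{[W]}\frac1{\mu(G_W)}\sum_{f\subset W}m(f,W).$$
The right side is zero by (4.1). Hence equality always holds in (4.2), and every $N$ is a projective plane up to parallel elements.

Let $M$ be the local matroid at a vertex. By (L1), every connected interval of rank three in $M$ occurs as such an $N$. Disconnected matroids of rank three are modular. So $M$ is modular by Lemma 4.3. It is also connected, hence a projective geometry. All its intervals are then connected. By (L1), the cells at the vertex are exactly the cones of chains of flats. Thus the link of the vertex is a thick spherical building of type $A_d$.

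*Step 3: the building.* Let $C$ be a chamber. By Step 2, the normals at any vertex of $C$ form a directed path
$$y_2-y_1,\ \dots,\ y_r-y_{r-1}$$
through all of $Y_C$. Leave this vertex along the edge obtained by dropping the facet with normal $y_{i+1}-y_i$. At the other end, a different normal must join the two remaining directed paths, and the only possibility is $y_1-y_r$. So all $d$ edges end on the same facet. Therefore $C$ is a simplex of the form
$$\{y_1\le y_2\le\dots\le y_r\le y_1+\lambda\},$$
which is an alcove of type $\tilde A_d$.

Label an oriented edge with direction $v_F$ by the rank of $F$ modulo $r$. On each alcove, the label is the difference of the positions of the endpoints in the cyclic order of the vertices. Since $L$ is simply connected, the labels are the differences of a type function with values in $\mathbb Z/r$.

Thus $L$ is a simply connected, typed chamber complex with diagram $\tilde A_d$, all of whose vertex links are buildings. By Tits' local characterization [Ti1], such a complex is a building. ∎

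## 5. Complements of hyperplanes

In this section we prove Theorem 1.2. Let $V$ be the space of linear forms, and regard $\mathcal H$ as a compact subset of $\mathbb P(V)$ with connected matroid of rank $r$. Choose coordinates from $\mathcal H$, and represent each element by a form whose largest coefficient has absolute value one. Define
$$\operatorname{trop}:\Omega\to\mathbb R^{\mathcal H}/\mathbf 1,\qquad z\mapsto(\log|e(z)|)_{e\in\mathcal H},$$
and let $L=L(\mathcal H)$ be its image.

**Lemma 5.1.** *The space $L$ is a linear tropical manifold with a vertex, and $\operatorname{trop}:\Omega\to L$ is proper. Every analytic automorphism of $\Omega$ induces an automorphism of $L$.*

*Proof.* For $0<\epsilon<1$, choose a finite set $\mathcal H_\epsilon\subseteq\mathcal H$, containing the coordinates, such that every form in $\mathcal H$ is within $\epsilon$ of a unit multiple of a form in $\mathcal H_\epsilon$. Let $\Omega_\epsilon$ be the set where $|e(z)|>\epsilon\max_i|z_i|$ for all $e\in\mathcal H_\epsilon$. There, each form has the same absolute value as its approximant.

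By compactness of $\mathcal H$, the sets $\Omega_\epsilon$ exhaust $\Omega$. The image of $\Omega_\epsilon$ is identified with the open ball of radius $-\log\epsilon$ in the tropical linear space of $w=\log|\det|$ on $\mathcal H_\epsilon$. Over this ball, $\operatorname{trop}$ is the usual tropicalization map of the finite arrangement, which is proper [Gu]. Thus $L$ is linear.

We may regard each $M_x$ as a matroid on $\mathcal H$ with finitely many atoms, all open and closed. For every basis $S\subseteq\mathcal H$, the monomial seminorms in $S$ give an apartment $\mathcal A_S\subseteq L$. Some finite spanning subset of $\mathcal H$ is connected, so its tropical linear space has a vertex. Lift this vertex to $L$ using an apartment containing it. The lift has a connected local matroid, so it is a vertex of $L$.

Let $h$ be an invertible analytic function on $\Omega$, and let $x\in L$. After extending $K$, the fiber over $x$ is a strict affinoid. Its reduction is the initial degeneration at $x$ [Gu], the complement of a finite arrangement over the residue field. This is an integral variety whose units are constants times monomials in the linear forms. Hence $|h/h_0-1|<1$ on the fiber, where $h_0$ is a constant times a Laurent monomial in forms from $\mathcal H$. By properness, the inequality holds over a neighborhood of $x$. So $\log|h|$ is the pullback of an affine function on $L$.

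Applying this to the pullbacks of the ratios $e/f$ under an automorphism and its inverse proves the last claim. ∎

**Remark 5.2.** For $x\in L$ and $e\in\mathcal H$, choose a basis $S\ni e$ of $M_x$. The *ray from $x$ towards $e$* is obtained by lowering the coordinate $x_e$ in $\mathcal A_S$. By (L3), it leaves each of its points $y$ in the direction $v_F$, where $F$ is the atom of $e$ in $M_y$. In particular, it does not depend on $S$.

These atoms decrease along the ray and have intersection $\{e\}$. The rays from $x$ therefore form a tree. Its directions at time $t$ give a finite partition of $\mathcal H$, and these partitions become arbitrarily fine as $t\to\infty$. If a ray arrives at $y$ in direction $v_F$, then $\mathcal H\setminus F$ is a hyperplane of $M_y$, by (L1).

The next lemma is an infinite, valuated version of the theorem of Shaw and Werner [SW] that Bergman fans split only for parallel connections. The measures in its proof are familiar from the theory of units on Drinfeld spaces [Ge].

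**Lemma 5.3.** *Suppose that $\operatorname{Aut}(L)$ is cocompact and that $L\cong L_1\times L_2$ with both factors of positive dimension. Then $\mathcal H/e$ is disconnected for some $e\in\mathcal H$.*

*Proof.* Let $g$ be an affine function on $L$, and consider the tree of rays from a point $x$. For a segment with direction $v_F$, let $\mu_g(F)$ be minus the slope of $g$ along it. Since $g$ is linear on each star, this defines a finitely additive measure $\mu_g$ of total mass zero on the open and closed subsets of $\mathcal H$. For $g=x_e-x_f$ it is $\delta_e-\delta_f$.

The measure does not depend on $x$. To see this, cut the tree at a generic time. At each of the finitely many endpoints $y$, the direction $F$ is a component of $M_y$. So $F$ remains an atom near $y$, and the slope of $g$ along $v_F$ is unchanged. If $x'$ is near $x$, the rays from $x$ and $x'$ towards any given element are parallel in a common apartment, so their endpoints are close. Hence the measure of each set is locally constant in $x$. In particular, if $\mu_g=0$, then $g$ has slope zero along all atoms at all points, and $g$ is constant.

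Suppose now that $\mathcal H/e$ is connected for every $e$, and fix $e$. Choose a finite spanning set $S_0\ni e$ with $S_0/e$ connected, and a vertex of the tropical linear space of $S_0/e$. Lift this vertex to an apartment of $L$ whose basis contains $e$, giving $x_e$ a very negative value. At the resulting point $y$, the matroid $M_y/F$ is connected, where $F$ is the atom of $e$. So the rays from $y$ towards elements of $F$ start along an edge.

We claim that these rays run along edges of a single color. Suppose that one of them reaches a vertex with local matroid $M$ along an edge of direction $v_{F'}$. Then $H=\mathcal H\setminus F'$ is a hyperplane, and $M|H$ is connected. The ray continues in direction $v_{F''}$ for an atom $F''\subseteq F'$. The matroid $M/F''$ has $M|H$ as a spanning restriction, so it is connected, and this direction is again an edge. If the two edges had different colors, they would span a cell, and $v_H+v_{F''}$ would lie in $B(M)$. Then $H\cup F''$ would be a flat, hence all of $\mathcal H$, and $M$ would be disconnected. This proves the claim.

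Let $T_i$ be the closure of the union of the supports of the measures $\mu_g$, where $g$ is pulled back from $L_i$. By the claim, each $e$ has a neighborhood missing $T_1$ or $T_2$, so these sets are disjoint. Every affine function on $L$ is a sum $g_1+g_2$ of such pullbacks. Since the coordinates separate points, both $T_i$ are nonempty.

Choose $e\in T_1$ and $f\in T_2$, and write $x_e-x_f=g_1+g_2$. Disjointness of the supports gives $\mu_{g_1}=\delta_e$. This is impossible, because $\mu_{g_1}$ has total mass zero. ∎

*Proof of Theorem 1.2.* By Lemma 5.1, the group acts properly discontinuously and cocompactly on $L$. So $\operatorname{Aut}(L)$ is cocompact and unimodular. We deduce the conclusion from this property by induction on $d$. For $d=1$ there is nothing to prove.

Suppose that $L$ is a product. By Lemma 5.3, we have $V=V_1+V_2$ with $V_1\cap V_2=Ke$, $\dim V_i\ge2$ and $\mathcal H\subseteq\mathbb P(V_1)\cup\mathbb P(V_2)$. The sets $\mathcal H_i=\mathcal H\cap\mathbb P(V_i)$ are compact, and their matroids are connected and spanning. In the affine chart $e=1$, the space $\Omega$ is the product of their complements, and $L=L(\mathcal H_1)\times L(\mathcal H_2)$. By Lemma 2.3, the induction hypothesis applies to both factors.

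Suppose that $L$ is not a product and $d\geq2$. By Corollary 3.9, Proposition 4.1 applies to the linear structure given by $\mathcal H$. So $L$ is a thick building. Its building at infinity is the flag complex of a projective geometry $P$ of dimension $d$. Each $\mathcal A_S$ is a subcomplex isomorphic to the Coxeter complex, hence an apartment of the complete apartment system [AB].

Rays towards $e$ from nearby points are parallel, so all rays towards $e$ define a single point $\xi(e)\in P$. We check that $\xi:\mathcal H\to P$ is an isomorphism of matroids.

* A basis $S$ is sent to the $r$ points of the apartment at infinity of $\mathcal A_S$, which form a basis of $P$. In particular, $\xi$ is injective.
* If $\xi(S)$ is a basis of $P$, it spans the boundary of an apartment. At a vertex $x$ of that apartment, the directions towards $\xi(S)$ are independent atoms of $M_x$. So $S$ is a basis.
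* Every point of $P$ is the end of a geodesic ray consisting of edges of label one, with directions $v_{F_0},v_{F_1},\dots$. Being geodesic means that $F_{i+1}$ is not contained in the hyperplane $\mathcal H\setminus F_i$, so $F_{i+1}\subseteq F_i$. By compactness the $F_i$ have a common element $e$, and the given point is $\xi(e)$.

Thus $\mathcal H$ is a spanning projective subgeometry of $\mathbb P(V)$ of dimension $d\ge2$. Choose a projective frame in it. Von Staudt's coordinatization gives $\mathcal H=\mathbb P^d(k)$ for a subfield $k\subseteq K$. The set $\mathcal H$ is compact, and it is infinite because all cells of $L$ are bounded. So $k$ is a local field, and $\Omega$ is its Drinfeld space. ∎

We end by showing that unimodularity cannot be dropped from Theorem 4.2. The example is modeled on Vinberg's homogeneous, non-symmetric cone [Vi].

**Example 5.4.** Let $k\subset K$ be a local field with residue field $\mathbb F_q$. Let $U_1,U_2\subset k^4$ be distinct subspaces of dimension three, and put $\mathcal H=\mathbb P(U_1)\cup\mathbb P(U_2)$.

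A point of $L(\mathcal H)$ is determined by norms on $U_1$ and $U_2$ that agree on $U_1\cap U_2$. An orthogonal basis of the intersection extends by one vector to an orthogonal basis of each $U_i$. The point lies in the apartment of the resulting four vectors. The subgroup of $\mathrm{GL}_4(k)$ preserving $U_1$ and $U_2$ is transitive on such bases, and its diagonal torus is cocompact on the apartment. So $\operatorname{Aut}(L(\mathcal H))$ is cocompact.

At the vertex given by a lattice, the local matroid consists of two projective planes of order $q$ glued along a line. Every wall through this vertex lies in $q+1$ chambers, and the germs of affine functions modulo constants have rank $2q^2+q$. In a three-dimensional product as in Theorem 1.1 with the same thickness, this rank would be $3q$, $q^2+2q$ or $q^3+q^2+q$. None of these equals $2q^2+q$. So $L(\mathcal H)$ is not such a product, and by Theorem 1.1 it covers no compact tropical manifold.
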